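\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\argmin}{argmin}

\title{Asymptotically efficient model selection\\ for conditionally heteroscedastic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends Shibata's theory of efficient order selection to models of the conditional variance. An AR($\infty$)--ARCH($\infty$) process is fitted by Gaussian quasi-likelihood with orders $p,q\le K_n=o(\sqrt n)$. We show that, uniformly over the models and up to a common additive term, the ideal penalty is asymptotically $(2p+(\mu_4-1)\wh N)/n$. Here $\mu_4$ is the kurtosis of the noise and $\wh N$ is the number of \emph{nonzero} fitted ARCH coefficients. The resulting data-driven criterion is asymptotically efficient whenever the true order is infinite. No rate of decay is imposed on the coefficients, and for light-tailed noise any moment of the process above the fourth suffices. Counting all the parameters does not work. The kurtosis-corrected AIC is inefficient for hyperbolically decaying ARCH weights, AIC can lose a factor arbitrarily close to $3$, and every deterministic penalty proportional to the dimension loses a factor $3/2$ on some process.
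\end{abstract}

\section{Introduction}

A model selection criterion is usually judged on one of two properties. It is \emph{consistent} if it finds the true model with probability tending to one. It is \emph{efficient} if the loss of the selected estimator is asymptotically equivalent to the smallest loss among the candidates. A time series of infinite order belongs to none of the fitted models, so that only the second property is relevant.

For linear prediction, efficiency is well understood. Shibata \cite{Shi} proved that AIC is efficient for a Gaussian AR($\infty$) process fitted by autoregressions of order $o(\sqrt n)$. This was extended to non-Gaussian noise in \cite{Kar}, to prediction of the same realization in \cite{IW}, and to general weakly dependent processes in \cite{JK}. The data in \cite{JK} may be of GARCH type, but in all these papers the fitted object is a linear predictor. We know of no corresponding theorem when the dynamics of the conditional variance are also fitted.

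Bardet, Kare and Kengne \cite{BKK} study efficiency for affine causal time series, in which both the conditional mean and the conditional variance depend on the past. Consistency in that class is treated in \cite{BKK0,Ken}. The family of models in \cite{BKK} is fixed and contains the true one. The authors derive a trace formula for the expected ideal penalty, which reduces to AIC for Gaussian noise. At the end of their Section 4 they state, without proof, that this penalty is the efficient one when the family is infinite or misses the true model.

We settle this question for the infinite-order version of their basic example,
\begin{equation}\label{model}
X_t=\sum_{j\ge1}\phi_j^*X_{t-j}+\xi_t\Big(a_0^*+\sum_{j\ge1}a_j^*X_{t-j}^2\Big)^{1/2},\qquad t\in\mathbb Z .
\end{equation}
This class contains the AR($\infty$) and ARCH($\infty$) processes, hence ARMA and GARCH processes, and also the double autoregressions of \cite{Lin}. The results are the following.
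\begin{enumerate}
\item We find the ideal penalty, uniformly over all orders up to $o(\sqrt n)$. It charges for an ARCH coefficient only when the estimate of that coefficient is nonzero (Theorem \ref{thm:ideal}).
\item We deduce a criterion, with no constant to calibrate, that is efficient in Shibata's sense (Theorem \ref{thm:eff}).
\item We show that the trace penalty is not efficient for ARCH($\infty$) processes, and that no other deterministic multiple of the dimension can replace it (Theorems \ref{thm:hyp} and \ref{thm:linear}).
\end{enumerate}

The difference from the linear case comes from the constraints $a_j\ge0$. Near the best order, the true coefficients are typically of the same size as their estimation errors. A positive fraction of the estimates then vanish, and this fraction depends on the unknown process.

Boundary effects have long been studied in fixed dimension. See \cite{FZ,LBS} for limit distributions, \cite{HK,MAR} for corrections of AIC, and \cite{HKK} for their use in ARCH order selection. For Gaussian regression on a polyhedral cone, Meyer and Woodroofe \cite{MW} deduced from Stein's identity \cite{Ste} that the dimension of the selected face estimates the degrees of freedom. Our penalty rests on their idea. Oracle inequalities for selection by Stein's risk estimate under Gaussian noise are given in \cite{BZ}.

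In the present setting the contrast is not convex, the score is a non-Gaussian martingale of growing dimension, and the number of nonzero estimates is a discontinuous function of the data. We show that the estimator is the exact solution of a quadratic program whose input is close to a Gaussian vector, and that the count is stable under this perturbation. The Gaussian approximation combines martingale embedding (see \cite{EMZ} for its use in high dimension) with the completion of the quadratic variation used in \cite{BO}.

Section \ref{sec:frame} sets up the selection problem. Section \ref{sec:qmle} gives the assumptions and the order of the loss. The efficient criterion is studied in Section \ref{sec:eff}, and penalties based on the dimension in Section \ref{sec:dim}. Section \ref{sec:ex} gives examples, and all proofs are in Section \ref{sec:proofs}.

\section{Model selection framework}\label{sec:frame}

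\subsection{A growing family of models}

Fix $0<\omega<\Omega$. Let $\Theta$ be the set of sequences $\theta=((\phi_j)_{j\ge1},(a_j)_{j\ge0})$ such that $a_j\ge0$ for all $j$ and
\begin{equation}\label{Theta}
\omega\le a_0\le\Omega,\qquad \sum_{j\ge1}a_j\le\Omega,\qquad \sum_{j\ge1}|\phi_j|\le\Omega .
\end{equation}
For $m=(p,q)$, the model $\Theta_m$ consists of the $\theta\in\Theta$ with $\phi_j=0$ for $j>p$ and $a_j=0$ for $j>q$. Its dimension is $|m|=p+q+1$. Given a maximal order $K=K_n$, put $\cM_n=\{0,\dots,K\}^2$. We observe $X_{1-K},\dots,X_n$, the first $K$ values serving as initial conditions.

\subsection{Quasi-maximum likelihood estimation}

Write $f_\theta^t=\sum_{j\ge1}\phi_jX_{t-j}$ and $H_\theta^t=a_0+\sum_{j\ge1}a_jX_{t-j}^2$. The contrast, empirical risk, risk and loss are those of \cite{BKK}:
\[
\gamma(\theta,X_t)=\frac{(X_t-f_\theta^t)^2}{H_\theta^t}+\log H_\theta^t,\qquad
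\gamma_n(\theta)=\frac1n\sum_{t=1}^n\gamma(\theta,X_t),
\]
\[
R(\theta)=\E\gamma(\theta,X_0),\qquad \ell(\theta)=R(\theta)-R(\theta^*).
\]
The quasi-maximum likelihood estimator (QMLE) $\wh\theta_m$ is any measurable global minimizer of $\gamma_n$ on the compact set $\Theta_m$. Denote its ARCH coefficients by $\wh a_{m,j}$, and set
\[
\wh N_m=\#\{1\le j\le q:\ \wh a_{m,j}>0\}.
\]

\subsection{The penalization procedure}

A penalized criterion minimizes $\gamma_n(\wh\theta_m)+\pen(m)$. It would minimize the loss exactly with the \emph{ideal penalty}
\[
\pen_{id}(m)=R(\wh\theta_m)-\gamma_n(\wh\theta_m).
\]
Let $\kappa=\E\xi_0^4-1$. Let $\wh\xi_t=(X_t-f^t_\theta)/(H^t_\theta)^{1/2}$ be the residuals at $\theta=\wh\theta_{(K,K)}$, and let $\wh\kappa=n^{-1}\sum_{t=1}^n(\wh\xi_t^2-1)^2$. For a nonempty subfamily $\cM_n'\subset\cM_n$, we propose
\begin{equation}\label{crit}
\wh m\in\argmin_{m=(p,q)\in\cM'_n}\Big\{\gamma_n(\wh\theta_m)+\frac{2p+\wh\kappa\,\wh N_m}{n}\Big\}.
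\end{equation}

\section{Asymptotic behavior of the QMLE}\label{sec:qmle}

\subsection{Notation and assumptions}

\noindent\textbf{Assumption A0.} The $\xi_t$ are i.i.d.\ with mean $0$ and variance $1$, and their law is not carried by two points. The process $X$ solves \eqref{model}, and $X_t$ is a fixed measurable function of $(\xi_t,\xi_{t-1},\dots)$.

\medskip
\noindent\textbf{Assumption A1.} $\E|X_0|^r<\infty$ and $\E|\xi_0|^{r'}<\infty$ for some $r,r'>4$ with $1/r+1/r'<1/4$.

\medskip
\noindent\textbf{Assumption A2.} $\theta^*\in\Theta$, the inequalities \eqref{Theta} are strict at $\theta^*$, and $1-\sum_j\phi_j^*z^j\ne0$ for $|z|\le1$.

\medskip
\noindent\textbf{Assumption A3.} $K\to\infty$ and $K^2/n\to0$.

\medskip
Assumption A1 holds if $r=r'>8$, which is the moment condition of \cite{BKK}. If the noise has all moments, any $r>4$ will do. Any of the $a_j^*$ with $j\ge1$ may vanish. Assumption A3 is Shibata's range of orders.

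The bias and the total complexity of the model $m$ are measured by
\[
b(m)=\sum_{j>p}\phi_j^{*2}+\sum_{j>q}a_j^{*2},\qquad \rho_n(m)=|m|+n\,b(m).
\]
Throughout, the terms $O_P(1)$ and $o_P(1)$ do not depend on $m$.

\begin{definition}
Random variables $\Xi_n(m)$, indexed by $\cM_n$ or a subfamily, are \emph{negligible} if
\[
\max_m\big(|\Xi_n(m)|-\varepsilon\rho_n(m)\big)_+=O_P(1)\qquad\text{for every }\varepsilon>0 .
\]
\end{definition}

\subsection{Uniform results for the estimators}

\begin{proposition}\label{prop:ulln}
Under A0--A3, $\sup_{\theta\in\Theta_{(K,K)}}|\gamma_n(\theta)-R(\theta)|\to0$ and $\wh\kappa\to\kappa$ in probability.
\end{proposition}

The next theorem shows that a negligible term is also negligible relative to $n$ times the loss.

\begin{theo}\label{thm:rate}
Under A0--A3, there are constants $0<c<C$ such that, for all $m\in\cM_n$,
\[
c\,\rho_n(m)-O_P(1)\le n\,\ell(\wh\theta_m)\le C\rho_n(m)+O_P(1).
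\]
\end{theo}

\section{Efficient model selection}\label{sec:eff}

Our first main result describes the ideal penalty itself, rather than its expectation.

\begin{theo}\label{thm:ideal}
Under A0--A3,
\[
\pen_{id}(m)=R(\theta^*)-\gamma_n(\theta^*)+\frac{2p+\kappa\wh N_m+\Xi_n(m)}{n},
\]
where $\Xi_n(m)$ is negligible over $\cM_n$.
\end{theo}

The term $R(\theta^*)-\gamma_n(\theta^*)$ is common to all the models and has no effect on selection. This gives the second main result.

\begin{theo}\label{thm:eff}
Assume A0--A3, and let $\wh m$ be given by \eqref{crit}. For every $\varepsilon>0$,
\begin{equation}\label{oracle}
\ell(\wh\theta_{\wh m})\le(1+\varepsilon)\min_{m\in\cM_n'}\ell(\wh\theta_m)+O_P(1/n).
\end{equation}
If $\theta^*$ has infinitely many nonzero coefficients, then
\begin{equation}\label{efficiency}
\frac{\ell(\wh\theta_{\wh m})}{\min_{m\in\cM_n'}\ell(\wh\theta_m)}\longrightarrow1\qquad\text{in probability.}
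\end{equation}
\end{theo}

\begin{remark}
If the true model has finite order and belongs to $\cM_n'$, then \eqref{oracle} gives a loss $O_P(1/n)$. This is the bound in probability of \cite{BKK}, now for a growing family. As in \cite{BKK,Shi}, the loss refers to an independent realization of the process. We make no claim about the convergence of expected losses.
\end{remark}

\section{Penalties proportional to the dimension}\label{sec:dim}

For the class \eqref{model}, the trace penalty computed in \cite[Section 6]{BKK} is $(2p+\kappa(q+1))/n$. Up to a constant, it is obtained from \eqref{crit} by writing $q$ for $\wh N_m$ and $\kappa$ for $\wh\kappa$.

In this section $\phi^*=0$ and $p=0$, and we write $q$ for the model $(0,q)$. For $\lambda\ge0$, let
\[
\wh q_\lambda\in\argmin_{q\le K}\Big\{\gamma_n(\wh\theta_q)+\frac{\lambda q}n\Big\},\qquad
\mathcal R_n(\lambda)=\frac{\ell(\wh\theta_{\wh q_\lambda})}{\min_{q\le K}\ell(\wh\theta_q)} .
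\]
The trace penalty corresponds to $\lambda=\kappa$, and AIC to $\lambda=2$.

\begin{theo}\label{thm:hyp}
Assume A0--A3. Suppose that $a_j^*\sim Aj^{-\beta}$ with $A>0$ and $\beta>1$, and that $n^{1/(2\beta)}=o(K)$. For every $\lambda\ge\kappa$, there is $\eta>0$ such that $\P(\mathcal R_n(\lambda)\ge1+\eta)\to1$.
\end{theo}

Changing the constant does not restore efficiency over the class.

\begin{theo}\label{thm:linear}
Let the noise be standard Gaussian, let A3 hold, and let $(\lambda_n)$ be any deterministic nonnegative sequence. There is an ARCH process of infinite order satisfying A0--A2 for which
\[
\limsup_{n\to\infty}\P\big(\mathcal R_n(\lambda_n)\ge3/2\big)=1 .
\]
For AIC, the number $3/2$ can be replaced by any number smaller than $3$.
\end{theo}

\section{Examples}\label{sec:ex}

\noindent 1/ \emph{A sufficient condition.} Suppose that $\xi_0\in L^r$ and
\begin{equation}\label{contr}
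\sum_{j\ge1}|\phi_j^*|+\|\xi_0\|_r\Big(\sum_{j\ge1}a_j^*\Big)^{1/2}<1 .
\end{equation}
The conditional standard deviations of two histories $x,x'$ differ by at most $(\sum_ja_j^*(x_j-x_j')^2)^{1/2}$. By Minkowski's inequality, the right side of \eqref{model} is therefore a contraction on the stationary causal processes in $L^r$. Its fixed point is a causal solution in $L^r$. Condition \eqref{contr} is weaker than the contraction condition in Assumption A0 of \cite{BKK}.

\medskip
\noindent 2/ \emph{GARCH(1,1).} With Gaussian noise and parameters $\alpha_1,\beta_1>0$, we have $a_j^*=\alpha_1\beta_1^{j-1}$. The fourth moment condition $3\alpha_1^2+2\alpha_1\beta_1+\beta_1^2<1$ gives $\E(\alpha_1\xi_0^2+\beta_1)^{r/2}<1$ for some $r>4$, and hence A1. So \eqref{efficiency} holds as soon as $\omega$ is small enough and $\Omega$ large enough.

\medskip
\noindent 3/ \emph{Hyperbolic weights.} In the setting of Theorem \ref{thm:hyp}, the best loss is of order $n^{-1+1/(2\beta)}$, by Theorem \ref{thm:rate}. Criterion \eqref{crit} attains it with leading constant one, for every $\beta>1$. The trace penalty does not.

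\section{Proofs}\label{sec:proofs}

\subsection{Conventions and tools}

The constants $c,C>0$ do not depend on $n$, $m$ or $\theta$. ``With high probability'' means with probability tending to one. We write $|\cdot|$ for the Euclidean or $\ell^2$ norm, $|\cdot|_1$ for the $\ell^1$ norm, and $\|\cdot\|$ for the operator norm. Put $\P_ng=n^{-1}\sum_{t=1}^ng_t$, $\|g\|_{n,u}=(\P_n|g|^u)^{1/u}$ and $\|g\|_n=\|g\|_{n,2}$. Let $\cF_t=\sigma(\xi_s,s\le t)$ and
\[
\nu=r/2>2,\quad \mu=\E X_0^2,\quad Y_t=X_t^2-\mu,\quad H_t=H^t_{\theta^*},\quad e_t=H_t^{1/2}\xi_t,\quad\zeta_t=\xi_t^2-1 .
\]
Note that $e_t\in L^r$, and hence $\xi_t\in L^r$. A stationary sequence is called \emph{$L$-local} if its value at time $t$ is a bounded function of $(\xi_t,\dots,\xi_{t-L})$.

Besides classical scalar inequalities, we use three known results.
\begin{itemize}
\item[(T1)] For $1\le u<\infty$ and a martingale $(M_t)$ in $\mathbb C^N$ starting at $0$,
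\[
\big\|\max_t|M_t|_\infty\big\|_u\le C_u\sqrt{\log 2N}\,\Big\|\Big(\sum_t|M_t-M_{t-1}|^2_\infty\Big)^{1/2}\Big\|_u .
\]
This is the Burkholder--Davis--Gundy inequality in a $2$-smooth space \cite{Pin,Pis2}, applied to $\ell^k$ with $k=2\vee\log N$.
\item[(T2)] Let $M$ be the terminal value of a martingale of symmetric $d\times d$ matrices starting at $0$. Suppose its increments have norm at most $B$, and let $W$ be its predictable quadratic variation. Then $\P(\|M\|\ge x,\|W\|\le v)\le2d\exp(-x^2/(2v+2Bx/3))$ \cite{Tro}.
\item[(T3)] If $G\sim\mathcal N(0,\Sigma)$ and $F$ is locally Lipschitz and integrable, then $\|F(G)-\E F(G)\|_4\le C\|\Sigma\|^{1/2}\,\||\nabla F(G)|\|_4$, with $C$ absolute \cite{Pis}.
\end{itemize}
The following test for negligibility will be used often.
\begin{itemize}
\item[(N)] Let $\varrho_q=1+q+n\sum_{j>q}a_j^{*2}$. If $\Xi_n(q)$ depends only on $q$ and $\|\Xi_n(q)\|_u\le C\varrho_q^{1/2}$ for some $u>2$, then $\Xi_n$ is negligible. The same holds with $p,\phi^*$ in place of $q,a^*$.
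\end{itemize}
Indeed, $\sum_q\P(|\Xi_n(q)|>\varepsilon\varrho_q+x)\le C_\varepsilon\sum_q(\varepsilon q+x)^{-u/2}$, which tends to $0$ as $x\to\infty$.

Finally, we change coordinates. To $\theta\in\Theta$ we associate $\Delta=(\Delta^f,\Delta^H)\in\ell^2$, defined by
\[
\Delta^f_j=\phi_j-\phi_j^*,\quad \Delta^H_j=a_j-a_j^*\quad(j\ge1),\qquad \Delta_0^H=a_0-a_0^*+\mu\sum_{j\ge1}(a_j-a_j^*).
\]
The norm $|\Delta|$ is bounded on $\Theta$. The errors in the conditional mean and variance are linear in $\Delta$:
\[
D_t(\Delta)=(D_t^f,D_t^H)=\Big(\sum_{j\ge1}\Delta_j^fX_{t-j},\ \Delta_0^H+\sum_{j\ge1}\Delta^H_jY_{t-j}\Big).
\]
Put $\delta=\sqrt n\,\Delta$ and $\Gamma_n(\theta)=n(\gamma_n(\theta)-\gamma_n(\theta^*))$. Define the block diagonal operator $J=\mathrm{diag}(J^f,J^H)$ and the score $S$ by
\[
\langle\delta,J\delta\rangle=\E\Big[\frac{2D_0^f(\delta)^2}{H_0}+\frac{D_0^H(\delta)^2}{H_0^2}\Big],\qquad
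S(\delta)=\frac1{\sqrt n}\sum_{t=1}^n\Big(\frac{2\xi_tD_t^f(\delta)}{H_t^{1/2}}+\frac{\zeta_tD_t^H(\delta)}{H_t}\Big).
\]
We write $j\in m$ for the $|m|$ fitted coordinates, and $S_m$ for the vector of the corresponding coordinates of $S$. For $\theta\in\Theta_m$,
\begin{equation}\label{tail}
S(\delta)=S_m\cdot\delta-T(m),\qquad T(m)=\sqrt n\sum_{j\notin m}\theta_j^*S_j .
\end{equation}

\subsection{Proofs of Section \ref{sec:qmle}}

\begin{lemma}\label{lem:pop}
\begin{itemize}
\item[(a)] Each of $X_t$ and $Y_t$ has the form $\sum_{i\ge0}d^{(i)}_{t-i}$, where the $d^{(i)}$ are stationary martingale differences for $(\cF_t)$ and $\sum_i\|d_0^{(i)}\|_\nu<\infty$.
\item[(b)] For $\Delta\in\ell^2$, we have $\|D_0(\Delta)\|_2\ge c|\Delta|$ and $\|D_0^f(\Delta)\|_r+\|D^H_0(\Delta)\|_\nu\le C|\Delta|$.
\item[(c)] $cI\le J\le CI$, and $c|\Delta|^2\le\ell(\theta)\le C|\Delta|^2$ on $\Theta$.
\end{itemize}
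\end{lemma}

\begin{proof}
(a) By Wiener's lemma, $X_t=\sum_i\psi_ie_{t-i}$, where $\psi(z)=\sum\psi_iz^i=(1-\sum\phi^*_jz^j)^{-1}$ and $\sum|\psi_i|<\infty$. This settles the case of $X$.

Let $\Psi(z)=\sum\psi_i^2z^i$ and $a(z)=\sum_{j\ge1}a_j^*z^j$. From $\mu=\Psi(1)(a_0^*+\mu a(1))$ we get $\Psi(1)a(1)<1$. Put $y_t=\E[Y_t|\cF_0]-\E[Y_t|\cF_{-1}]$, which vanishes for $t<0$. For $t\ge0$,
\[
\E[X_t^2|\cF_0]=\Big(\sum_{i\ge t}\psi_ie_{t-i}\Big)^2+\sum_{i<t}\psi_i^2\,\E[H_{t-i}|\cF_0].
\]
Hence
\begin{equation}\label{renewal}
y_t=Q_t+\sum_{i\ge0}\sum_{j\ge1}\psi_i^2a_j^*y_{t-i-j},\qquad Q_t=\psi_t^2H_0\zeta_0+2\psi_te_0\sum_{l\ge1}\psi_{t+l}e_{-l}.
\end{equation}
Since $\|Q_t\|_\nu\le C|\psi_t|$ and $\Psi(1)a(1)<1$, we have $\sum_t\|y_t\|_\nu<\infty$. The $\sigma$-field $\cF_{-\infty}$ is trivial, so (a) holds for $Y$ with $d_0^{(i)}=y_i$.

(b) The upper bounds follow from these representations and Burkholder's inequality. For the lower bound, it suffices that the continuous spectral densities of $X$ and $Y$ do not vanish. This is clear for $X$.

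The spectral density of $Y$ at a point $z$ of the unit circle is proportional to $\E|\sum_tz^ty_t|^2$. If it vanishes, then \eqref{renewal} gives
\[
0=\sum_tz^tQ_t=c_0H_0\zeta_0+2H_0^{1/2}\xi_0\sum_{l\ge1}c_le_{-l},\qquad c_l=\sum_tz^t\psi_t\psi_{t+l}.
\]
By A0, $\xi_0$ and $\zeta_0$ are linearly independent. Conditioning on $\cF_{-1}$ and using the orthogonality of the $e_{-l}$, we get $c_l=0$ for $l\ge0$. Also $c_{-l}=z^lc_l=0$. But $\sum_{l\in\mathbb Z}c_l=\psi(z)\psi(1)\ne0$, a contradiction.

(c) By (b) and H\"older's inequality, there is a constant $M$ such that $\E|D_0|^2\1_{\mathcal A}\ge c|\Delta|^2$, where $\mathcal A=\{H_0\le M,\ |D_0|\le M|\Delta|\}$. Together with $H_0\ge\omega$, this gives the bounds on $J$. Next, with $v=D_0^H/H_0>-1$,
\[
\ell(\theta)=\E\Big[\frac{(D_0^f)^2}{H_\theta^0}+\log(1+v)-\frac v{1+v}\Big].
\]
The integrand is nonnegative, and it is at least $c|D_0|^2$ on $\mathcal A$. It is at most $C|D_0|^2$, because $\log(1+v)\le v$ and $v^2/(1+v)=(D_0^H)^2/(H_0H^0_\theta)$.
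\end{proof}

We now turn to the empirical design. The lags beyond $K$ enter through only two directions. For $j>K$, let $c_j^f=\phi_j^*\,(n^{-1}+\sum_{i>K}\phi_i^{*2})^{-1/2}$, and define $c^H_j$ in the same way from $a^*$. Both sequences satisfy
\begin{equation}\label{cnorm}
|c|\le1,\qquad|c|_1=o(\sqrt n).
\end{equation}
Let $Z_t=(Z_t^f,Z_t^H)\in\R^{2K+3}$, where
\[
Z_t^f=\Big(X_{t-1},\dots,X_{t-K},\sum_{j>K}c_j^fX_{t-j}\Big),\qquad
Z_t^H=\Big(1,Y_{t-1},\dots,Y_{t-K},\sum_{j>K}c_j^HY_{t-j}\Big).
\]
We call the two series the \emph{tail coordinates}. For each $\theta\in\Theta_{(K,K)}$ there is a vector $x=(x^f,x^H)$ such that
\begin{equation}\label{xcoord}
D_t(\Delta)=(x^f\cdot Z_t^f,\ x^H\cdot Z_t^H),\qquad|x|^2=|\Delta|^2+2/n .
\end{equation}

\begin{lemma}\label{lem:design}
\begin{itemize}
\item[(a)] $\E\|\P_nZZ^\top\|\le C$. Moreover $\max_{1\le t\le n}|Z_t|^2=O_P(n^{1/2+2/r})$ and $\max_{1\le t\le n}|Z_t^f|^2=O_P(\sqrt n)$.
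\item[(b)] For each $\varepsilon>0$ there is $M$ such that
\[
\limsup_n\P\Big(\sup_{|x|\le1}\P_n(x\cdot Z)^2\1_{|x\cdot Z|>M}>\varepsilon\Big)\le\varepsilon .
\]
\item[(c)] Let $g_t$ be a fixed bounded function of $(\xi_{t-1},\xi_{t-2},\dots)$. Let the pairs $(\xi_t,w_t)$ be i.i.d., where the law of $w_t$ may depend on $n$. With $\alpha=2/r'$, suppose that $\E|w_0|\le C$ and $\E|w_0|\1_{|w_0|>n^\alpha}=o(n^{\alpha-1})$. Then
\[
\big\|\P_nwgZZ^\top-\E w_0\;\E g_0Z_0Z_0^\top\big\|\to0\quad\text{in probability.}
\]
The conditions on $w$ hold whenever $|w_t|\le C(1+\xi_t^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a bound for martingale differences.} We claim that every stationary martingale difference sequence $d$ satisfies
\begin{equation}\label{toep}
\E\sup_{|x|\le1}\Big\|\sum_{j=1}^Kx_jd_{\cdot-j}\Big\|_n^2\le C\|d_0\|_\nu^2 .
\end{equation}
Set $d_t=0$ outside $[1-K,n-1]$, and extend the empirical sum to all $t\in\mathbb Z$. The quadratic form increases and becomes Toeplitz. The supremum is therefore at most
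\[
\frac1n\sum_td_t^2+\frac2n\sup_\lambda\Big|\sum_td_tA_t(\lambda)\Big|,\qquad A_t(\lambda)=\sum_{k=1}^{K-1}d_{t-k}\exp(ik\lambda).
\]
By Bernstein's inequality for trigonometric polynomials, the last supremum is at most twice the maximum over $8K$ equally spaced frequencies.

Let $A^*$ be the maximum of $|A_t(\lambda)|$ over these frequencies and over $t$. Cut time into $O(n/K)$ blocks of length $K$. Then $A^*$ is at most three times the largest modulus of a partial sum of $d_s\exp(-is\lambda)$ started at the beginning of a block. Applying (T1) in each block gives
\[
\|A^*\|_\nu\le C(n/K)^{1/\nu}\sqrt{K\log2K}\,\|d_0\|_\nu .
\]
A second application of (T1), with $u=1$, gives
\[
\frac1n\E\max_\lambda\Big|\sum_td_tA_t(\lambda)\Big|\le\frac{C\sqrt{\log2K}}n\,\|A^*\|_2\,\sqrt n\,\|d_0\|_2\le C\log(2K)\Big(\frac Kn\Big)^{1/2-1/\nu}\|d_0\|_\nu^2 .
\]
This proves \eqref{toep}.

\emph{Step 2: proof of (a).} The first bound follows from \eqref{toep}, Lemma \ref{lem:pop}(a) and Minkowski's inequality. The constant and the two tail coordinates are bounded in $L^2$ and can be treated separately.

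For the maxima, cut time into $O(\sqrt n)$ blocks of length $\lceil\sqrt n\rceil$. Any $K$ consecutive times lie in two adjacent blocks. The sum of $Y_s^2$ over a block has $L^{\nu/2}$ norm $O(\sqrt n)$, so its maximum over the blocks is $O_P(n^{1/2+1/\nu})$. The sum of $Y_s$ over a block has $L^\nu$ norm $O(n^{1/4})$, by Lemma \ref{lem:pop}(b). So the largest block sum of $X_s^2$ is $O_P(\sqrt n+n^{1/4+1/(2\nu)})=O_P(\sqrt n)$. The squares of the two tail coordinates have maxima $O_P(n^{2/r})$ and $O_P(n^{2/\nu})$, which are within the stated bounds.

\emph{Step 3: local approximation.} Fix $\varepsilon\in(0,1)$. Keep finitely many of the $d^{(i)}$ in Lemma \ref{lem:pop}(a). Approximate each of them in $L^\nu$ by a local sequence, and subtract the conditional mean of the approximation given the past. This gives an integer $L\ge1$ and centered $L$-local sequences $\wt X,\wt Y$ such that $X-\wt X$ and $Y-\wt Y$ have representations as in Lemma \ref{lem:pop}(a), with sum of norms at most $\varepsilon$. Build $\wt Z$ from $\wt X,\wt Y$ as $Z$ was built from $X,Y$. Step 1 gives
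\begin{equation}\label{approx}
\E\sup_{|x|\le1}\|x\cdot(Z-\wt Z)\|_n^2\le C\varepsilon^2,
\end{equation}
where $C$ does not depend on $\varepsilon$.

\emph{Step 4: proof of (b).} Let $\chi_M(y)=(|y|-M)_+$. This function is $1$-Lipschitz, and it satisfies $y^2\1_{|y|>2M}\le4\chi_M(y)^2$ and $\chi_{2M}(y+y')\le\chi_M(y)+\chi_M(y')$. The tail coordinates are bounded in $L^\nu$, so their contribution is small in expectation when $M$ is large. By \eqref{approx}, it remains to bound $\|\chi_M(x\cdot\wt Z)\|_n$ for $|x|\le1$ with zero tail coordinates.

Hoeffding's inequality, applied on the residue classes modulo $L+1$, shows that these variables $x\cdot\wt Z_t$ are uniformly subgaussian. So there is $\lambda>0$ such that $\E\exp(\lambda\chi_M(x\cdot\wt Z_t)^2)\le\exp(\lambda\varepsilon^2/2)$ for all such $x$, once $M$ is large. The variables are independent along each residue class of $t$ modulo $K'=K+L+1$. H\"older's inequality over these classes and Markov's inequality give
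\[
\P\big(\|\chi_M(x\cdot\wt Z)\|_n>\varepsilon\big)\le\exp\big(-\lambda\varepsilon^2n/(2K')\big).
\]
The unit ball has an $\varepsilon$-net with at most $(3/\varepsilon)^{2K+1}$ points. Since $K^2=o(n)$, the union bound over this net tends to zero. Passing from the net to the ball costs $\varepsilon\|\P_n\wt Z\wt Z^\top\|^{1/2}$, whose second moment is at most $C\varepsilon^2$. As $\varepsilon$ is arbitrary, (b) follows.

\emph{Step 5: proof of (c) when $w=1$.} Approximate $g$ in $L^1$ by a local $\wt g$ with the same uniform bound. We have
\[
\P_n|g-\wt g|(x\cdot Z)^2\le M^2\,\P_n|g-\wt g|+C\,\P_n(x\cdot Z)^2\1_{|x\cdot Z|>M},
\]
and likewise in expectation. By (b), Lemma \ref{lem:pop}(b) and \eqref{approx}, we may replace $g,Z$ by $\wt g,\wt Z$, with a common $L$. It then suffices to show that the variances of the entries of $\P_n\wt g\wt Z\wt Z^\top$ have a sum tending to zero. In this step, constants may depend on the approximation.

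Let $W,W'$ denote any of $1,\wt X,\wt Y$. For any lags $i,j$, the average $\P_n\wt g\,W_{\cdot-i}W'_{\cdot-j}$ has variance at most $C/n$, because each term is correlated with boundedly many others. So the entries without a tail coordinate contribute $O(K^2/n)$. By the triangle inequality and \eqref{cnorm}, an entry pairing a tail coordinate with the constant, or with a lag $i\le L$, has variance at most $C|c|_1^2/n=o(1)$. There are boundedly many such entries.

Now fix $i>L$ and $W,W'\in\{\wt X,\wt Y\}$, and put $B_{t,j}=\wt g_tW_{t-i}W'_{t-j}$. Call two times close if they differ by at most $L$. If $B_{t,j}$ and $B_{s,l}$ are correlated, then one of $s,s-i,s-l$ is close to one of $t,t-i,t-j$. Since $W$ and $W'$ are centered, each of $s-i$ and $s-l$ must also be close to one of the five other times. Given $(t,j)$, there are two cases.
\begin{itemize}
\item If $s$ or $s-i$ is close to the first triple, then $s$ has boundedly many possible values, and then so does $l$.
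\item Otherwise $s-l$ is close to the first triple and $s-i$ is close to $s-l$. This again leaves boundedly many pairs $(s,l)$.
\end{itemize}
Using $2|c_jc_l|\le c_j^2+c_l^2$, we get $\mathrm{Var}(\P_n\sum_jc_jB_{\cdot,j})\le C/n$, uniformly in $i>L$. So the remaining entries with one tail coordinate contribute $O(K/n)$. By the triangle inequality in $i$, those with two contribute $O(|c|_1^2/n)=o(1)$.

\emph{Step 6: general $w$.} We may truncate $w$ at $n^\alpha$. With high probability this changes no $w_t$, and it changes $\E w_0$ by $o(1)$. By A1, we can choose $\alpha'$ with $1/2+2/r<\alpha'<1-\alpha$. By (a), we may replace $Z_t$ by $Z_t\1_{|Z_t|^2\le n^{\alpha'}}$ in the martingale $\sum_t(w_t-\E w_t)g_tZ_tZ_t^\top$. Its increments are then at most $Cn^{\alpha+\alpha'}$ in norm. Its predictable variation is at most $Cn^{\alpha+\alpha'}\|\sum_tZ_tZ_t^\top\|=O_P(n^{1+\alpha+\alpha'})$. Since $\alpha+\alpha'<1$, (T2) shows that the martingale is $o_P(n)$.
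\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\varepsilon_n\to0$. Uniformly over $\theta\in\Theta_{(K,K)}$ with $|\Delta|\le\varepsilon_n$,
\begin{align}
n\ell(\theta)&=\tfrac12\langle\delta,J\delta\rangle+o(1)|\delta|^2,\label{exp0}\\
\Gamma_n(\theta)&=\tfrac12\langle\delta,J\delta\rangle-S(\delta)+o_P(1)(|\delta|^2+1).\label{exp1}
\end{align}
For each $M$, uniformly over $\theta\in\Theta_{(K,K)}$ with $|\delta|^2\le MK$,
\begin{equation}\label{exp2}
\sum_{j\in(K,K)}\big(\partial_{\delta_j}\Gamma_n(\theta)-(J\delta)_j+S_j\big)^2=o_P(1)(|\delta|^2+1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma(\theta,X_t)=F_t(D_t)$, where $F_t(D)=(e_t-D^f)^2/(H_t+D^H)+\log(H_t+D^H)$. At the origin,
\[
\nabla F_t(0)=-\begin{pmatrix}2\xi_tH_t^{-1/2}\\ \zeta_tH_t^{-1}\end{pmatrix},\qquad
\nabla^2F_t(0)=\begin{pmatrix}2H_t^{-1}&2\xi_tH_t^{-3/2}\\2\xi_tH_t^{-3/2}&(2\xi_t^2-1)H_t^{-2}\end{pmatrix}.
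\]
Put $w_t=1+\xi_t^2$. When $H_t+D^H\ge\omega$, we claim that
\begin{align}
\big|F_t(D)-F_t(0)-\nabla F_t(0)\cdot D-\tfrac12D\cdot\nabla^2F_t(0)D\big|&\le Cw_t|D|^2(1\wedge|D|),\label{rem1}\\
\big|\nabla F_t(D)-\nabla F_t(0)-\nabla^2F_t(0)D\big|&\le Cw_t|D|(1\wedge|D|)\quad\text{if }|D^f|\le1.\label{rem2}
\end{align}
For $|D|\le\omega/2$, these hold because the third derivatives are bounded by $Cw_t$. For $|D|>\omega/2$, use
\[
\frac{H_t}{H_t+D^H}\le1+\frac{|D^H|}\omega,\qquad\Big|\log\Big(1+\frac{D^H}{H_t}\Big)\Big|\le\frac{|D^H|}\omega .
\]
They give $|F_t(D)-F_t(0)|\le Cw_t|D|^2$, and $|\nabla F_t(D)|\le Cw_t|D|$ if $|D^f|\le1$. This proves the claim. Taking expectations in \eqref{rem1} and using Lemma \ref{lem:pop}(b) gives \eqref{exp0}.

Let $x$ be as in \eqref{xcoord}, and put $\bar D=|D|/|x|$. For any $B$ and $M'$,
\[
|x|^{-2}\,\P_nw|D|^2(1\wedge|D|)\le\P_nw\1_{w>B}\bar D^2+B\,\P_n\bar D^2\1_{\bar D>M'}+BM'^3|x| .
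\]
By Lemma \ref{lem:design}(c), the first term is at most $C\,\E w_0\1_{w_0>B}+o_P(1)$. Choose $B$ large, and then $M'$ by Lemma \ref{lem:design}(b). We obtain, uniformly over $|\Delta|\le\varepsilon_n$,
\begin{equation}\label{rem3}
\P_nw|D|^2(1\wedge|D|)=o_P(1)|x|^2 .
\end{equation}
Lemma \ref{lem:design}(c) also shows that the empirical quadratic form built from $\nabla^2F_t(0)$ differs from its expectation by $o_P(1)$ in operator norm. Since $n|x|^2=|\delta|^2+2$, this proves \eqref{exp1}.

If $|\delta|^2\le MK$, then $\max_t|D_t^f|^2=O_P(K/\sqrt n)=o_P(1)$ by Lemma \ref{lem:design}(a). So \eqref{rem2} applies with high probability. Pair the remainder in the gradient of $\gamma_n$ with a unit vector $v$ supported on the fitted coordinates. By the Cauchy--Schwarz inequality, the result is at most
\[
C\big(\P_nw|D(v)|^2\big)^{1/2}\big(\P_nw|D|^2(1\wedge|D|)\big)^{1/2}.
\]
By Lemma \ref{lem:design}(c) and \eqref{rem3}, this is $o_P(1)|x|$ uniformly in $v$. This proves \eqref{exp2}.
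\end{proof}

\begin{lemma}\label{lem:coupling}
The term $T(m)$ in \eqref{tail} is negligible. On an extension of the probability space there is a vector $G=(G^f,G^H)$, with $G^f\sim\mathcal N(0,2J^f_{[1,K]})$ and $G^H\sim\mathcal N(0,\kappa J^H_{[0,K]})$, such that
\[
\max_{m\in\cM_n}|S_m-G_m|^2/|m|\to0\quad\text{in probability.}
\]
Here a subscript on $J$ denotes a principal submatrix. Moreover, $|S_m|^2+|G_m|^2\le C|m|+O_P(1)$.
\end{lemma}

\begin{proof}
The term $T(m)$ is the sum of a function of $p$ and a function of $q$. Each satisfies (N) with $u=\nu$, by Burkholder's inequality and Lemma \ref{lem:pop}(b).

Next, let $U$ be a centered Gaussian vector whose covariance has norm at most $v$. By (T3) and the argument for (N),
\begin{equation}\label{gaussmax}
\sum_{j\le q}U_j^2\le v\,\big(2(q+1)+O_P(1)\big)\quad\text{for all }q,
\end{equation}
and the tightness is uniform over all such $U$. So the last assertion follows from the coupling.

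We construct $G^H$. The score is $S^H=n^{-1/2}\sum_t\zeta_tW_t$, with $W_t=(1,Y_{t-1},\dots,Y_{t-K})/H_t$. Put $\Sigma=\kappa J^H_{[0,K]}$ and $B=n^{\alpha/3}$, where $\alpha=2/r'$. Let $\zeta_t'$ be $\zeta_t\1_{|\zeta_t|\le B}$ minus its mean, and let $S'=n^{-1/2}\sum_t\zeta_t'W_t$. Then
\[
\E\max_{q\le K}\frac1{q+1}\sum_{j\le q}(S_j^H-S'_j)^2\le\sum_{j\le K}\frac{\E(S_j^H-S_j')^2}{j+1}\le CB^{2-\nu}\log n\to0 .
\]

By Skorokhod's embedding, $\zeta_t'$ is the value of a Brownian motion at its exit time $\tau_t$ from an independent random subinterval of $[-2B,2B]$. We have $\E\tau_t=\E\zeta_t'^2\to\kappa$ and $\E\exp(c\tau_t/B^2)\le2$. Do this independently for each $t$, and then draw $\xi_t$ from its conditional law given $\zeta'_t$. The law of the data is unchanged.

Run the stopped Brownian motions one after another, revealing $\xi_t$ at the end of the $t$-th run. Then $S'$ is the terminal value of a continuous vector martingale $M$, whose terminal bracket is $\P_n\tau WW^\top$. By Lemma \ref{lem:design}(c), there is a positive sequence $\varepsilon_n\to0$ such that, with high probability,
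\begin{equation}\label{bracket}
(1-\varepsilon_n)\Sigma<\P_n\tau WW^\top<(1+\varepsilon_n)\Sigma .
\end{equation}
Let $\sigma$ be the first time at which $(1+\varepsilon_n)\Sigma-\langle M\rangle$ is not positive definite, or the terminal time if there is none. With an independent standard Gaussian vector $z$, put
\[
G'=M_\sigma+\big((1+\varepsilon_n)\Sigma-\langle M\rangle_\sigma\big)^{1/2}z .
\]
For each $y$, the martingale $\exp(iy\cdot M+\frac12y\cdot\langle M\rangle y)$ is bounded up to time $\sigma$. Optional stopping gives $\E\exp(iy\cdot G')=\exp(-\frac12(1+\varepsilon_n)\,y\cdot\Sigma y)$. Hence $G^H=(1+\varepsilon_n)^{-1/2}G'$ has the required law.

On the event \eqref{bracket} we have $M_\sigma=S'$, and $G'-S'$ is conditionally Gaussian with covariance of norm at most $C\varepsilon_n$. The required bound now follows from \eqref{gaussmax}.

The same construction gives $G^f$, with the noise $\sqrt2\,\xi_t$ and the regressors $\sqrt2\,H_t^{-1/2}(X_{t-j})_{j\le K}$. Take the two extensions conditionally independent given the data. The joint law of $G^f$ and $G^H$ will not be needed.
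\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ulln}]
Choose a local $\wt X$ with $\|X_0-\wt X_0\|_4\le\varepsilon$. Mark with a tilde the quantities computed from $\wt X$, and write $e_\theta=X-f_\theta$. Then
\[
|\gamma-\wt\gamma|\le C|e_\theta^2-\wt e_\theta^2|+C(1+\wt e_\theta^2)|H_\theta-\wt H_\theta| .
\]
Apply the inequalities of H\"older and Minkowski, the bounds \eqref{Theta}, and the ergodic theorem on $[1-K,n]$. They show that replacing $X$ by $\wt X$ changes $\gamma_n$ and $R$ by at most $C\varepsilon+o_P(1)$, uniformly on $\Theta_{(K,K)}$.

The contrast $\wt\gamma$ is uniformly Lipschitz in $\theta$ for the $\ell^1$ norm. By \eqref{Theta}, changing one $\xi_s$ changes $n\wt\gamma_n(\theta)$ by at most $C_\varepsilon$. The bounded differences inequality gives $\P(|\wt\gamma_n(\theta)-\wt R(\theta)|>\varepsilon)\le2\exp(-c_\varepsilon n)$. A union bound over an $\ell^1$ net with $\exp(O(K))$ points proves the first assertion.

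Let $U_n$ be the supremum of $|\gamma_n-R|$ over $\Theta_{(K,K)}\cup\{\theta^*\}$, so that $U_n=o_P(1)$. Since $\theta^*\in\ell^1$,
\begin{equation}\label{l1tail}
\sup\Big\{\sum_{j\notin m}|\theta_j^*|:\ b(m)\le\varepsilon\Big\}\to0\qquad\text{as }\varepsilon\to0 .
\end{equation}
Indeed, a model with small enough bias contains any prescribed finite set of nonzero coordinates of $\theta^*$.

Let $\theta_m^\circ$ have $\Delta_j=0$ for $j\in m$ and $\Delta_j=-\theta_j^*$ otherwise, so that $|\Delta|^2=b(m)$. By \eqref{l1tail} and A2, $\theta_m^\circ\in\Theta_m$ when $b(m)$ is below some positive constant. Use Lemma \ref{lem:pop}(c) in that case, and the boundedness of $\ell$ otherwise. We get
\begin{equation}\label{crude}
c|\wh\Delta_m|^2\le\ell(\wh\theta_m)\le Cb(m)+2U_n\qquad(m\in\cM_n).
\end{equation}

For $m=(K,K)$, this gives $|\wh\Delta_m|=o_P(1)$. By Lemma \ref{lem:design}(a), $D=D(\wh\Delta_m)$ satisfies $\|D\|_n=o_P(1)$. By \eqref{Theta}, $\|D^f\|_{n,r}$ and $\|D^H\|_{n,\nu}$ are $O_P(1)$. Define $u$ by $1/u=1/2-2/r'$, so that $2<u<\nu$ by A1. Interpolation gives $\|D^f\|_{n,4}+\|D^H\|_{n,u}=o_P(1)$. Therefore
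\[
\omega\|\wh\xi^2-\xi^2\|_n\le\|D^f\|_{n,4}\|2e-D^f\|_{n,4}+\|\xi^2\|_{n,r'/2}\|D^H\|_{n,u}=o_P(1),
\]
and $\wh\kappa\to\kappa$.
\end{proof}

From now on, fix a sequence $b_n\to0$ such that $K=o(nb_n)$ and $U_n=o_P(b_n)$. Define the subfamilies
\[
\cL=\{m\in\cM_n:\ b(m)\le b_n\},\qquad\cL_M=\{m\in\cM_n:\ nb(m)\le M|m|\}.
\]
For fixed $M$, we have $\cL_M\subset\cL$ when $n$ is large. Put $u_j=\sqrt n\,a_j^*$ and
\[
\mathcal C_m=\big\{\delta:\ \delta_j=-\sqrt n\,\theta_j^*\text{ for }j\notin m,\quad\delta_j^H\ge-u_j\text{ for }1\le j\le q\big\}.
\]

\begin{lemma}\label{lem:repr}
\begin{itemize}
\item[(a)] On $\cL$, we have $|\wh\delta_m|^2\le C\rho_n(m)+O_P(1)$. Up to negligible terms,
\[
n\ell(\wh\theta_m)=\tfrac12\langle\wh\delta_m,J\wh\delta_m\rangle,\qquad\Gamma_n(\wh\theta_m)=\tfrac12\langle\wh\delta_m,J\wh\delta_m\rangle-S_m\cdot\wh\delta_m .
\]
\item[(b)] Fix $M$. There are vectors $\wh S_m$ such that $|\wh S_m-G_m|^2$ is negligible on $\cL_M$ and, with high probability,
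\[
\wh\delta_m=\argmin_{\delta\in\mathcal C_m}\big\{\tfrac12\langle\delta,J\delta\rangle-\wh S_m\cdot\delta\big\}\qquad\text{for all }m\in\cL_M .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{crude}, $\max_{\cL}|\wh\Delta_m|=o_P(1)$. So we may apply \eqref{exp1} to both sides of $\Gamma_n(\wh\theta_m)\le\Gamma_n(\theta^\circ_m)$. The term $T(m)$ cancels. With high probability, we obtain $|\wh\delta_m|^2\le C(nb(m)+|S_m|^2+1)$ on $\cL$. Lemmas \ref{lem:taylor} and \ref{lem:coupling} now give (a).

(b) By (a), $|\wh\delta_m|^2\le C_MK$ on $\cL_M$ with high probability. Hence, by \eqref{l1tail},
\[
\max_{\cL_M}|\wh\Delta_m|_1\le C_MK/\sqrt n+o(1)\to0 .
\]
So the inequalities \eqref{Theta} are strict at every $\wh\theta_m$, and only the sign constraints can bind. The first order conditions say that $\partial_{\delta_j}\Gamma_n(\wh\theta_m)\ge0$ at the vanishing ARCH coefficients, and that this derivative is zero at the other $j\in m$.

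Define $\wh S_{m,j}=(J\wh\delta_m)_j-\partial_{\delta_j}\Gamma_n(\wh\theta_m)$ for $j\in m$. The first order conditions are then exactly the Karush--Kuhn--Tucker (KKT) conditions of the displayed program, which is strictly convex. Negligibility follows from \eqref{exp2} and Lemma \ref{lem:coupling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The upper bound follows from Lemma \ref{lem:repr}(a) on $\cL$, and from \eqref{crude} outside $\cL$.

We always have $n\ell(\wh\theta_m)\ge c|\wh\delta_m|^2\ge cnb(m)$. This gives the lower bound outside $\cL_1$. On $\cL_1$, the KKT conditions give $\wh S_{m,j}\le(J\wh\delta_m)_j$ for all $j\in m$. Hence
\[
C|\wh\delta_m|^2\ge\sum_{j\in m}(\wh S_{m,j})_+^2\ge\frac12\sum_{j\in m}(G_j)_+^2-|\wh S_m-G_m|^2 .
\]
The sum $\sum_{j\in m}(G_j)_+^2$ has expectation at least $c|m|$. Its deviation from the expectation is negligible, by (T3) and (N) applied to each block. Since $\rho_n(m)\le2|m|$ on $\cL_1$, the result follows.
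\end{proof}

\subsection{Proofs of Section \ref{sec:eff}}

Since $J$ is block diagonal, the program in Lemma \ref{lem:repr}(b) splits into a mean part and a variance part. Consider the variance part, and write $J$ for $J^H$. For $x\in\R^{q+1}$, let $\delta(x)$ minimize
\begin{equation}\label{program}
\tfrac12\langle\delta,J\delta\rangle-\sum_{j=0}^qx_j\delta_j\quad\text{subject to}\quad\delta_j\ge-u_j\ \ (1\le j\le q),\quad\delta_j=-u_j\ \ (j>q).
\end{equation}
Let $V_q(x)$ be the minimum value, and put
\[
\Lambda_q(x)=\sum_{j=0}^qx_j\delta_j(x),\qquad N_q(x)=\#\{1\le j\le q:\ \delta_j(x)>-u_j\}.
\]
As an argument of these functions, $G$ stands for $(G^H_0,\dots,G^H_q)$.

\begin{lemma}\label{lem:stein}
Let $x_m\in\R^{q+1}$ be random vectors such that $|x_m-G|^2$ is negligible. Then the three families
\[
V_q(x_m)-\E V_q(G),\qquad N_q(x_m)-\E N_q(G),\qquad\Lambda_q(x_m)-\kappa N_q(x_m)
\]
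are negligible. For the mean part, the analogue of $\Lambda_q(x_m)$ equals $2p$ up to a negligible term.
\end{lemma}

\begin{proof}
\emph{Step 1: Lipschitz bounds.} Adding the variational inequalities for $x$ and $x'$ gives
\begin{equation}\label{mono}
c|\delta(x)-\delta(x')|^2\le(x-x')\cdot(\delta(x)-\delta(x')).
\end{equation}
So $\delta(\cdot)$ is $C$-Lipschitz. Comparison with the point whose first $q+1$ coordinates vanish gives $|\delta(x)|\le C(|x|+\varrho_q^{1/2})$. The gradients of $V_q$ and $\Lambda_q$ are therefore bounded by $C(|x|+\varrho_q^{1/2})$.

By (T3) and (N), the deviations of $V_q(G)$ and $\Lambda_q(G)$ from their means are negligible. Replacing $G$ by $x_m$ changes them by at most $C|x_m-G|\,(|x_m|+|G|+\varrho_q^{1/2})$, which is also negligible.

\emph{Step 2: anti-concentration.} For $1\le j\le q$, subtract the Lagrange multiplier from the slack:
\[
w_j(x)=\big(\delta_j(x)+u_j\big)-\big((J\delta(x))_j-x_j\big).
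\]
Both terms are nonnegative, and their product is zero. Thus $N_q=\sum_j\1_{w_j>0}$. The map $x\mapsto w(x)\in\R^q$ is $C$-Lipschitz.

Fix $j$. Let $\delta^\circ$ solve \eqref{program} with the further constraint $\delta_j=-u_j$, and put $x_j^\circ=(J\delta^\circ)_j$. Neither depends on $x_j$. If $x_j\le x_j^\circ$, then $\delta^\circ$ satisfies the KKT conditions of \eqref{program}, and $w_j=x_j-x_j^\circ$. If $x_j>x_j^\circ$, it does not. In that case $w_j=\delta_j-\delta_j^\circ>0$ and
\[
x_j-x_j^\circ=(J(\delta-\delta^\circ))_j\le C|\delta-\delta^\circ|\le C\big((x_j-x_j^\circ)w_j\big)^{1/2}.
\]
The last step is \eqref{mono}, applied to the inputs with $j$-th coordinates $x_j$ and $x_j^\circ$. In both cases,
\begin{equation}\label{threshold}
w_j>0\iff x_j>x_j^\circ,\qquad|x_j-x_j^\circ|\le C|w_j| .
\end{equation}
Given the other coordinates, $G_j$ is Gaussian with variance at least $c$. Therefore
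\begin{equation}\label{anti}
\P(|w_j(G)|\le\varepsilon)\le C\varepsilon .
\end{equation}

\emph{Step 3: stability of the count.} Take $\varepsilon^{-1}$-Lipschitz functions $\chi_\pm$ with $0\le\chi_-\le\1_{(0,\infty)}\le\chi_+\le1$, which agree outside $[-\varepsilon,\varepsilon]$. Let $N^\pm=\sum_j\chi_\pm(w_j)$. Then $N^-\le N_q\le N^+$, and $\E(N^+-N^-)(G)\le C\varepsilon q$ by \eqref{anti}.

The functions $N^\pm$ are $C\sqrt q/\varepsilon$-Lipschitz. As in Step 1, $N^\pm(x_m)-\E N^\pm(G)$ is negligible for each fixed $\varepsilon$. Since $\varepsilon$ is arbitrary, $N_q(x_m)-\E N_q(G)$ is negligible.

\emph{Step 4: Stein's identity.} For almost every $x$, no $w_j(x)$ vanishes. The set $I=\{0\}\cup\{j:w_j(x)>0\}$ is then constant near $x$. The Jacobian of $\delta$ equals $J_I^{-1}$ on $I\times I$ and is zero elsewhere. Gaussian integration by parts gives
\[
\E\Lambda_q(G)=\kappa\,\E\,\mathrm{Trace}\big(J_{[0,q]}\nabla\delta(G)\big)=\kappa\,\E|I|=\kappa\big(1+\E N_q(G)\big).
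\]
With Steps 1 and 3, this proves the assertions on the variance part. The mean part has no sign constraints and has covariance $2J^f$. Steps 1 and 4 apply to it and give the value $2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
We must show that
\[
\Xi_n(m)=n\ell(\wh\theta_m)-\Gamma_n(\wh\theta_m)-2p-\kappa\wh N_m
\]
is negligible. Outside $\cL$, we have $|\Xi_n(m)|\le2nU_n+CK=o_P(nb_n)$ and $\rho_n(m)\ge nb_n$. On $\cL$, Lemma \ref{lem:repr}(a) reduces the problem to
\[
\Xi'_n(m)=S_m\cdot\wh\delta_m-2p-\kappa\wh N_m .
\]

Fix $M\ge1$. On $\cL_M$, we may replace $S_m$ by $\wh S_m$ at a negligible cost. By Lemma \ref{lem:repr}(b), $\wh N_m=N_q(\wh S^H_m)$ for all $m\in\cL_M$, with high probability. So $\Xi'_n$ is negligible on $\cL_M$, by Lemma \ref{lem:stein}.

On $\cL\setminus\cL_M$, we have $|m|\le\rho_n(m)/M$. Hence
\[
|\Xi_n'(m)|\le\sqrt M\,|S_m|^2+\frac{|\wh\delta_m|^2}{\sqrt M}+C|m|\le\frac{C\rho_n(m)}{\sqrt M}+O_P(1),
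\]
where $C$ does not depend on $M$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Let $\wh C(m)$ be the criterion in \eqref{crit}. Then
\[
n\big(\wh C(m)-\gamma_n(\theta^*)\big)-n\ell(\wh\theta_m)=-\Xi_n(m)+(\wh\kappa-\kappa)\wh N_m .
\]
This is negligible, by Theorem \ref{thm:ideal} and Proposition \ref{prop:ulln}. By Theorem \ref{thm:rate}, its modulus is at most $\varepsilon n\ell(\wh\theta_m)+O_P(1)$ for every $\varepsilon>0$. The definition of $\wh m$ gives
\[
(1-\varepsilon)\,n\ell(\wh\theta_{\wh m})\le(1+\varepsilon)\min_{m\in\cM'_n}n\ell(\wh\theta_m)+O_P(1),
\]
and \eqref{oracle} follows. If $\theta^*$ has infinitely many nonzero coefficients, then $b(m)>0$ for each $m$, so $\min_m\rho_n(m)\to\infty$. By Theorem \ref{thm:rate}, $\min_mn\ell(\wh\theta_m)\to\infty$ in probability. This gives \eqref{efficiency}.
\end{proof}

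\subsection{Proofs of Section \ref{sec:dim}}

Only the variance part is present here, and we still write $J$ for $J^H$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Put $k=n^{1/(2\beta)}$. Then $\rho_n(q)$ is of order $q+k((q+1)/k)^{1-2\beta}$. By Theorem \ref{thm:ideal}, up to a negligible term,
\[
\Gamma_n(\wh\theta_q)+\lambda q=n\ell(\wh\theta_q)+\lambda q-\kappa\wh N_q .
\]
Since $\lambda\ge\kappa$, Theorem \ref{thm:rate} places this between $c\rho_n(q)-O_P(1)$ and $C\rho_n(q)+O_P(1)$. So $\wh q_\lambda\in[x_-k,x_+k]$ with high probability, for some constants $0<x_-<x_+$.

The interval $[x_-k/2,2x_+k]$ lies in some $\cL_M$. Put $v(q)=\E V_q(G)$ and $d(q)=\E N_q(G)$. Lemmas \ref{lem:repr} and \ref{lem:stein} give, uniformly on this interval,
\begin{equation}\label{deter}
\Gamma_n(\wh\theta_q)=v(q)+o_P(k),\qquad n\ell(\wh\theta_q)=v(q)+\kappa d(q)+o_P(k).
\end{equation}
Let $h=\lfloor\varepsilon k\rfloor$ with $0<\varepsilon<x_-/2$. We shall prove that, uniformly over $q\in[x_-k,x_+k]$,
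\begin{equation}\label{incr}
|v(q+h)-2v(q)+v(q-h)|\le C\varepsilon^2k+o(k),\qquad d(q+h)-d(q)\le(1-c)h+o(k),
\end{equation}
where $c$ and $C$ do not depend on $\varepsilon$.

This suffices. At $q=\wh q_\lambda$, comparison with the order $q-h$ gives $v(q)-v(q-h)\le-\kappa h+o_P(k)$. By \eqref{deter} and \eqref{incr},
\[
n\ell(\wh\theta_{q+h})-n\ell(\wh\theta_q)\le(-c\kappa\varepsilon+C\varepsilon^2)k+o_P(k).
\]
For small $\varepsilon$, the right side is a negative multiple of $k$, while $n\ell(\wh\theta_q)\le Ck$ with high probability.

\emph{Step 1: decoupling.} Approximate $Y$ as in Step 3 of Lemma \ref{lem:design}, and approximate $H^{-2}$ by a local sequence. By Lemma \ref{lem:pop}(b) and H\"older's inequality, for each $\eta>0$ we obtain an integer $L$ and a matrix $\wt J$ such that $\|J-\wt J\|\le\eta$, $\wt J_{ij}=0$ for $|i-j|>L$, and $\wt J_{ij}$ depends only on $i-j$ when $i,j>L$.

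Let $J'$ be the block diagonal part of $J$ for the partition
\[
[0,q-h],\qquad I_1=(q-h,q],\qquad I_2=(q,q+h],\qquad(q+h,\infty).
\]
Let $\delta$ solve \eqref{program} with input $G$ at an order $q'\in\{q-h,q,q+h\}$. Then $\E|\delta|^2\le Ck$. We claim that
\begin{equation}\label{decouple}
\E|(J-J')\delta|^2=o(k).
\end{equation}
Let $E_l$ be the set of indices within distance $lL$ of the three cuts. Then $|(J-J')\delta|\le2\eta|\delta|+C|\delta_{E_1}|$.

Fix an integer $R$. For large $n$, we have $u_j\le C$ on $E_{R+1}$. For $l\le R$, let $y$ be the restriction of $\delta$ to $E_l\cap[0,q']$. The point $\delta-y$ is feasible, so $\langle J\delta-G,y\rangle\le0$. Hence $c|y|^2\le G\cdot y-\langle y,J(\delta-y)\rangle$. Replacing $J$ by $\wt J$ in the last term gives
\[
|y|\le C\big(|G_{E_l}|+\eta|\delta|+|\delta_{E_{l+1}\setminus E_l}|+\sqrt{RL}\big).
\]
Square this and average over $l\le R$. We get $\E|\delta_{E_1}|^2\le C(RL+\eta^2k+k/R)$. Since $\eta$ and $R$ are arbitrary, \eqref{decouple} follows.

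The vector $\delta$ also solves the program for $J'$ with the input $G'=G-((J-J')\delta)_{[0,q']}$, and it has the same multipliers. By \eqref{decouple} and the Lipschitz bounds of Lemma \ref{lem:stein}, the expected minimum values for $(J,G)$ and $(J',G)$ differ by $o(k)$. Let $w'$ be the map $w$ associated with $J'$. For any $\eta>0$, the two counts differ by at most
\[
\#\{j:|w'_j(G)|\le\eta\}+C\eta^{-2}|G'-G|^2 .
\]
The proof of \eqref{anti} applies to $w'$, so the expected counts also differ by $o(k)$.

The program for $J'$ separates over the blocks. Substituting $y=\delta+u$ on $I_1$ and $I_2$, we obtain
\[
v(q-h)-v(q)=g_{I_1}+o(k),\quad v(q)-v(q+h)=g_{I_2}+o(k),\quad d(q+h)-d(q)=d_{I_2}+o(k).
\]
Here
\[
g_I=\E\max_{y\ge0}\big\{y\cdot(J_Iu_I+G_I)-\tfrac12y\cdot J_Iy\big\},
\]
and $d_I$ is the expected number of positive coordinates of the maximizer.

\emph{Step 2: proof of \eqref{incr}.} Identify $I_1$ with $I_2$ by translation. The structure of $\wt J$ gives $\|J_{I_1}-J_{I_2}\|\to0$. The hyperbolic decay gives $|u_{I_1}-u_{I_2}|\le(C\varepsilon+o(1))\sqrt h$. To compare the expectations, represent both $G_I$ as $(\kappa J_I)^{1/2}z$, with the same standard Gaussian $z$. The maximizers have norm at most $C(\sqrt h+|z|)$. Hence $|g_{I_1}-g_{I_2}|\le(C\varepsilon+o(1))h$, which is the first part of \eqref{incr}.

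For the program on $I_2$, we have $\E|w|^2\le Ch$. By \eqref{threshold}, its thresholds satisfy $\sum_j\E(x_j^\circ)^2\le Ch$. So $\E(x_j^\circ)^2\le2C$ for at least half of the $j\in I_2$. Given the other coordinates in $I_2$, the threshold $x_j^\circ$ is fixed, and $G_j$ is Gaussian with variance at least $c$ and with a mean bounded in $L^2$. Thus $\P(G_j\le x_j^\circ)\ge c$ for these $j$. This gives $d_{I_2}\le(1-c)h$, which is the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix $a_0^*\in(\omega,\Omega)$. We use processes with $\sum_{j\ge1}a_j^*\le\eta$, where $\eta$ is small. By \eqref{contr}, they satisfy A0--A2 with $r=8$ and $r'=16$. Here $\kappa=2$. The constants $C$ in this proof are uniform over these processes.

\emph{Step 1: reduction to a diagonal problem.} We have $\|H_0-a_0^*\|_4\le C\eta$ and $Y_t=\sum_{j\ge1}a_j^*Y_{t-j}+H_t\zeta_t$. By Burkholder's inequality, $D_t^H(\Delta)$ is within $C\eta|\Delta|$ of $\Delta_0+a_0^*\sum_{j\ge1}\Delta_j\zeta_{t-j}$ in $L^4$. Therefore
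\[
\|J-J^\circ\|\le C\eta,\qquad J^\circ=\mathrm{diag}\big((a_0^*)^{-2},2,2,\dots\big).
\]
Write $G=(2J_{[0,K]})^{1/2}z$ with $z$ standard Gaussian, and put $G^\circ=(2J^\circ_{[0,K]})^{1/2}z$. By \eqref{gaussmax}, $\sum_{j\le q}(G_j-G_j^\circ)^2\le C\eta^2(q+1)+O_P(1)$.

Let $Q^\circ$ be the objective in \eqref{program} for $(J^\circ,G^\circ)$. Its minimizer $\delta^\circ$ has $\delta_j^\circ=\max(z_j,-u_j)$ for $1\le j\le q$. By A3 and \eqref{l1tail}, with high probability $\delta^\circ$ corresponds to a point of $\Theta_q$ for every $q\in\cL$. By \eqref{exp1} and Lemma \ref{lem:coupling}, at both $\delta^\circ$ and $\wh\delta_q$,
\[
|\Gamma_n-Q^\circ(\delta)|\le C\eta\big(|\delta|^2+\rho_n(q)\big)+O_P(1).
\]
Strong convexity of $Q^\circ$ gives $|\wh\delta_q-\delta^\circ|^2\le C\eta\rho_n(q)+O_P(1)$.

With $\Phi$ the standard normal distribution function, define for $u\ge0$
\begin{align*}
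e(u)&=\E\max(z_1,-u)^2=\Phi(u)-u\Phi'(u)+u^2\Phi(-u),\\
g(u)&=\E(u+z_1)_+^2=(1+u^2)\Phi(u)+u\Phi'(u).
\end{align*}
The variables $\delta_j^{\circ2}$ and $\delta_j^{\circ2}-2z_j\delta_j^\circ$ are bounded in modulus by $z_j^2$. Their means are $e(u_j)$ and $u_j^2-g(u_j)$, which therefore lie in $[-1,1]$. Also $e(0)=g(0)=1/2$. Apply (N) to these sums of independent variables. For $q\in\cL$, up to errors of modulus at most $C\sqrt\eta\,\rho_n(q)+O_P(1)$,
\begin{equation}\label{diag}
n\ell(\wh\theta_q)\simeq\sum_{j=1}^qe(u_j)+\sum_{j>q}u_j^2,\qquad
\Gamma_n(\wh\theta_q)\simeq\sum_{j=1}^q\big(u_j^2-g(u_j)\big)+\sum_{j>q}u_j^2 .
\end{equation}

\emph{Step 2: the processes.} Pass to a subsequence on which either $\lambda_n\ge1.26$ throughout or $\lambda_n\le1.26$ throughout. Let $j_l=l!$ and $a_1^*=0$. For $l\ge2$, we choose a sample size $n_l$ in the subsequence and fill the block $(j_{l-1},j_l]$ with one of two patterns.
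\begin{itemize}
\item \emph{Spike:} $a_{j_l}^*=(Bj_l/n_l)^{1/2}$ for a constant $B>0$, and the other coefficients of the block vanish.
\item \emph{Flat:} $a_j^*=0.65/\sqrt{n_l}$ throughout the block.
\end{itemize}
Let the $n_l$ increase so fast that $K_{n_l}\ge j_l$, that block $l$ has sum at most $\eta2^{-l}$, and that for $l\ge3$ it has sum of squares at most $2^{-l}/n_{l-1}$ and $n_la_{j_{l-1}}^{*2}\ge lj_l$.

Take $n=n_l$ and let $l\to\infty$. Then $\sum_{j>j_l}u_j^2\le1$ and $j_{l-1}=o(j_l)$. The orders $q\ge j_{l-1}$ belong to $\cL$. For $q<j_{l-1}$, we have $\rho_n(q)\ge lj_l$. By Theorems \ref{thm:rate} and \ref{thm:ideal}, both $n\ell(\wh\theta_q)/j_l$ and $\Gamma_n(\wh\theta_q)/j_l$ tend to infinity in probability, uniformly over these small orders.

In the two cases below we first fix a small $\varepsilon>0$, and then take $\eta$ small enough. All the inequalities hold with high probability.

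\emph{Step 3: the case $\lambda_n\ge\lambda_0$.} Here $\lambda_0=1.26$, or $\lambda_0=2$ for AIC. Use spikes with $B=\lambda_0-\frac12-\varepsilon$. By \eqref{diag}, the value of $\Gamma_n(\wh\theta_q)+\lambda_nq$ at any $q\ge j_l$ exceeds its value at $j_{l-1}$ by at least
\[
\lambda_0(q-j_{l-1})-q/2-Bj_l-(C\sqrt\eta+o(1))\,q>0 .
\]
So $\wh q_{\lambda_n}<j_l$, and the selected model has $n\ell\ge(B-\varepsilon)j_l$. The order $j_l$ has $n\ell\le(\frac12+\varepsilon)j_l$. As $\varepsilon\to0$, the ratio of these bounds tends to $2\lambda_0-1$. This equals $1.52$ in the general case and $3$ for AIC.

\emph{Step 4: the case $\lambda_n\le1.26$.} Use flat blocks. From $\Phi(0.65)=0.74215\ldots$ and $\Phi'(0.65)=0.32297\ldots$, we get $g(0.65)>1.265$ and $e(0.65)>0.641$. For $j_{l-1}\le q\le(1-\varepsilon)j_l$, formula \eqref{diag} shows that the criterion at $q$ exceeds the criterion at $j_l$ by at least
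\[
\big(0.005\,\varepsilon-C\sqrt\eta-o(1)\big)j_l>0 .
\]
The orders below $j_{l-1}$ are not selected either, by Step 2. So $\wh q_{\lambda_n}>(1-\varepsilon)j_l$.

Each order beyond $j_l$ adds at least $1/2$ to the first sum in \eqref{diag}, which exceeds what it adds to the error term. The selected model therefore has $n\ell\ge(0.641-\varepsilon)j_l$. The order $j_{l-1}$ has $n\ell\le(0.65^2+\varepsilon)j_l$. Since $0.641/0.65^2>1.51$, the ratio exceeds $3/2$ for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKK0} J.-M. Bardet, K. Kare and W. Kengne. Consistent model selection criteria and goodness-of-fit test for affine causal processes. arXiv:1907.09762, 2019.
\bibitem{BKK} J.-M. Bardet, K. Kare and W. Kengne. Efficient and consistent data-driven model selection for time series. arXiv:2110.09785, 2021.
\bibitem{BZ} P. C. Bellec and C.-H. Zhang. Second order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.
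\bibitem{BO} A. Belloni and R. I. Oliveira. A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741, 2018.
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.
\bibitem{FZ} C. Francq and J.-M. Zako\"ian. Quasi-maximum likelihood estimation in GARCH processes when some coefficients are equal to zero. \emph{Stochastic Process. Appl.} 117, 2007.
\bibitem{HK} A. W. Hughes and M. L. King. Model selection using AIC in the presence of one-sided information. \emph{J. Statist. Plann. Inference} 115, 2003.
\bibitem{HKK} A. W. Hughes, M. L. King and K. T. Kwek. Selecting the order of an ARCH model. Working Paper 99-1, School of Economics, Adelaide University, 1999.
\bibitem{IW} C.-K. Ing and C.-Z. Wei. Order selection for same-realization predictions in autoregressive processes. \emph{Ann. Statist.} 33, 2005.
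\bibitem{JK} M. Jirak and G. K\"ostenberger. Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513, 2024.
\bibitem{Kar} A. Karagrigoriou. Asymptotic efficiency of the order selection of a nongaussian AR process. \emph{Statist. Sinica} 7, 1997.
\bibitem{Ken} W. Kengne. Strong consistent model selection for general causal time series. arXiv:2008.08778, 2020.
\bibitem{LBS} J. Lee, A. Bhattacharya and S. Subba Rao. Statistical inference for boundary constrained parameters. arXiv:2610.33321, 2026.
\bibitem{Lin} S. Ling. A double AR($p$) model: structure and estimation. \emph{Statist. Sinica} 17, 2007.
\bibitem{MW} M. Meyer and M. Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{Ann. Statist.} 28, 2000.
\bibitem{MAR} J. D. Mitchell, E. S. Allman and J. A. Rhodes. A generalized AIC for models with singularities and boundaries. arXiv:2211.04136, 2022.
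\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Pis2} G. Pisier. \emph{Martingales in Banach Spaces}. Cambridge University Press, 2016.
\bibitem{Shi} R. Shibata. Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. \emph{Ann. Statist.} 8, 1980.
\bibitem{Ste} C. M. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1981.
\bibitem{Tro} J. A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011.
\end{thebibliography}

\end{document}
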